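\documentclass[reqno,11pt]{amsart}

\usepackage{amsthm,amsmath,amssymb,bm}
\usepackage{mathtools}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[The multicolor Nordhaus--Gaddum problem]{The multicolor Nordhaus--Gaddum problem for the spectral radius and projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G_1,\ldots,G_k$ decompose the complete graph $K_n$, and let $\lambda_1$ denote the largest adjacency eigenvalue. For $k=2$ the maximum of $\lambda_1(G_1)+\cdots+\lambda_1(G_k)$ is $4n/3+O(1)$, and it is attained by complete split graphs. We study more than two colors. Write $k=q^2+q+1$ with $q>0$ real. For $k=3$ and for every $k\geq 10^5$, we prove that
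\[
\lambda_1(G_1)+\cdots+\lambda_1(G_k)\leq \frac{qn-k+\sqrt{(qn+k)^2+4n(n-k)}}{2}
\]
for all $n\geq k$, with equality exactly for the balanced blow-ups of projective planes of order $q$. In particular, the optimal coefficient of $n$ for three colors is the golden ratio. For $k\geq 10^5$, the optimal coefficient equals $(q+\sqrt{q^2+4})/2$ if and only if a projective plane of order $q$ exists, and in that case every extremal decomposition of large order is a blow-up of such a plane.
\end{abstract}

\maketitle

\section{Introduction}

A basic question of spectral extremal graph theory asks how large the spectral radii of several graphs can be when the graphs compete for the same edges. We begin with some definitions. For a simple graph $G$, let $\lambda_1(G)$ be the largest eigenvalue of its adjacency matrix. A \emph{$k$-decomposition} of $K_n$ is a sequence $\cG=(G_1,\ldots,G_k)$ of spanning subgraphs whose edge sets partition $E(K_n)$. The edges of $G_i$ are said to have \emph{color} $i$. Put
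\[
p(\cG):=\lambda_1(G_1)+\cdots+\lambda_1(G_k),
\]
and let $p_k(n)$ be the maximum of $p(\cG)$. We call $\cG$ \emph{extremal} if $p(\cG)=p_k(n)$.

\begin{problem}\label{prob}
Determine $p_k(n)$ and the extremal decompositions.
\end{problem}

The case $k=2$ is the Nordhaus--Gaddum problem for the spectral radius, which is now solved. We show that for more colors the problem is governed by finite geometry.

Take a projective plane of order $q$, where a triangle counts as the plane of order $1$, and let $k=q^2+q+1$. By K\H{o}nig's theorem, the points and lines can be labeled $1,\ldots,k$ and $L_1,\ldots,L_k$ so that $i\in L_i$ for all $i$. Fix any such labeling, and split $V(K_n)$ into classes $V_1,\ldots,V_k$. Give color $i$ to the edges inside $V_i$, and to the edges between $V_j$ and $V_l$ whenever $j$ and $l$ are distinct points of $L_i$. We call the result a \emph{plane decomposition}. It is \emph{balanced} if every class has exactly $n/k$ vertices.

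For an arbitrary integer $k\geq 3$, let $q$ be the positive real number with $q^2+q+1=k$, and define
\[
B(n,k):=\frac{qn-k+\sqrt{(qn+k)^2+4n(n-k)}}{2},\qquad
\rho_k:=\frac{q+\sqrt{q^2+4}}{2}.
\]
Then $B(n,k)/n\to\rho_k$ as $n\to\infty$, and $\rho_k=\sqrt{k}-1/2+O(k^{-1/2})$. Our main results are the following two theorems.

\begin{theorem}\label{thm:main}
Let $k=3$ or $k\geq 10^5$, and let $n\geq k$. Every $k$-decomposition $\cG$ of $K_n$ satisfies
\[
p(\cG)\leq B(n,k).
\]
Equality holds if and only if $\cG$ is a balanced plane decomposition.
\end{theorem}

For three colors the bound reads
\[
\lambda_1(G_1)+\lambda_1(G_2)+\lambda_1(G_3)\leq\frac{n-3+\sqrt{5n^2-6n+9}}{2}=\frac{1+\sqrt5}{2}\,n+O(1).
\]
It is attained when $3\mid n$, and it is within $O(1/n)$ of $p_3(n)$ for every $n$ by Lemma \ref{lem:plane}.

\begin{theorem}\label{thm:structure}
Fix $k\geq 10^5$.
\begin{enumerate}
\item[(i)] If there is no projective plane with $k$ points, then $\limsup_{n\to\infty}p_k(n)/n<\rho_k$.
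\item[(ii)] If there is such a plane, then $p_k(n)=B(n,k)-O(1/n)$. Moreover, for sufficiently large $n$, every extremal decomposition is a plane decomposition whose classes have $n/k+O(1)$ vertices.
\end{enumerate}
\end{theorem}

Part (ii) applies to every prime power $q\geq 316$. We expect Theorem \ref{thm:main} to hold for $4\leq k<10^5$ as well, but our proof does not cover this range. We also do not determine the limit superior in part (i).

The case $k=3$ is proved in Section \ref{sec3}. The upper bound for large $k$ is proved in Section \ref{sec4}, and the extremal decompositions are found in Section \ref{sec5}.

\subsection{Nordhaus--Gaddum inequalities for the spectral radius}

Bounds on the sum of a parameter over a graph and its complement go back to Nordhaus and Gaddum \cite{NG}; see \cite{AH} for a survey. Nosal \cite{Nosal} and Amin and Hakimi \cite{Amin} showed that $p_2(n)<\sqrt2\,n$. Nikiforov \cite{Nikiforov} lowered the coefficient and conjectured that $p_2(n)=4n/3+O(1)$. After an improvement by Csikv\'ari \cite{Csikvari}, this was proved by Terpai \cite{Terpai}. A short proof was recently given by Agarwal et al. \cite{Agarwal}. Aouchiche et al. \cite{ABC} conjectured that the extremal graphs are complete split graphs and their complements. Liu \cite{Liu} confirmed this for large $n$, and Cheng and Weng \cite{CW} confirmed it for all $n$.

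For general $k$, the inequality $\lambda_1(G)^2\leq 2|E(G)|$ gives $p_k(n)<\sqrt{k}\,n$. We are not aware of an earlier improvement of the coefficient $\sqrt{k}$ for any $k\geq3$.

\subsection{Decompositions into many parts}

F\"uredi, Kostochka, \v{S}krekovski, Stiebitz and West \cite{FKSSW} studied $k$-decompositions for several parameters, among them the Szekeres--Wilf number, which is the degeneracy plus one. Caro and Tuza \cite{CT} considered the maximum $M(k,n)$ of $\sum_i\operatorname{Mad}(G_i)$, where $\operatorname{Mad}$ is the maximum average degree, and proved that $M(k,n)<\sqrt{k}\,n$. Blow-ups of projective planes serve as lower-bound constructions in these works. They leave a gap of about $n/2$ to the upper bound. The next corollary reduces this gap to about $n/k$, and it also gives the product form of Theorem \ref{thm:main}.

\begin{corollary}\label{cor}
Let $k=3$ or $k\geq10^5$, and let $n\geq k$.
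\begin{enumerate}
\item[(i)] Every $k$-decomposition of $K_n$ satisfies $\prod_i\lambda_1(G_i)\leq (B(n,k)/k)^k$, with equality exactly for the balanced plane decompositions.
\item[(ii)] $M(k,n)\leq qn+(n-k)/q$. If a plane of order $q$ exists and $k\mid n$, then also $M(k,n)\geq qn+(n-k)/(q+1)$.
\end{enumerate}
\end{corollary}

Our starting point is the rule that in an extremal decomposition each edge has the color with the largest product of Perron entries. For two colors this is \cite[Lemma 3.1]{Liu}. We bound each color separately and then subtract a term for the overlap between colors. The overlap is estimated by counting pairs of colors, as in the Cauchy--Schwarz proof of Fisher's inequality for designs. The main work is to do this with weights so that nothing is lost on a plane decomposition.

\section{Preliminaries}

\subsection{Notation}

Let $n\geq k\geq3$, $V=V(K_n)$ and $m=n/k$. The number $m$ need not be an integer. We give each vertex \emph{mass} $\eps:=1/m$ and write
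\[
\int f:=\frac1m\sum_{u\in V}f(u),\qquad \iint F:=\frac1{m^2}\sum_{u,v\in V}F(u,v).
\]
The second sum runs over all ordered pairs, including $u=v$. Thus $\int1=k$. We write $z_+=\max\{z,0\}$. From now on, implied constants may depend on $k$.

Put
\[
\lambda:=B(n,k)/n,\qquad a:=\lambda-q+1,\qquad \sigma:=q+a^2.
\]
The definition of $B(n,k)$ gives $(\lambda-q)(\lambda+\eps)=1-\eps$. Hence
\begin{equation}\label{eq:basic}
0\leq a-1\leq\frac{1-\eps}{q},\qquad
(\lambda+\eps)a=\lambda+1=q+a,\qquad
\lambda\sigma=(q+a)^2-q-\eps a^2 .
\end{equation}
We have $a>1$ whenever $n>k$, and $a\to1+1/\rho_k$ as $n\to\infty$.

\subsection{Perron vectors and plane decompositions}

Given a $k$-decomposition $\cG$, choose for each $i$ a nonnegative eigenvector $x_i\colon V\to[0,\infty)$ of $G_i$ corresponding to $\lambda_1(G_i)$, scaled so that $\int x_i^2=\sigma$. Let
\[
\bm{x}(u):=(x_1(u),\ldots,x_k(u)),\qquad t(u,v):=\max_i x_i(u)x_i(v).
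\]
We call $\cG$ \emph{greedy} if each edge $uv$ has a color $i$ with $x_i(u)x_i(v)=t(u,v)$.

\begin{lemma}\label{lem:rayleigh}
We have
\[
\frac{\sigma}{m}\,p(\cG)\leq\iint t-\eps\int t(u,u),
\]
with equality if and only if $\cG$ is greedy. Every extremal decomposition is greedy.
\end{lemma}

\begin{proof}
The left side equals $2m^{-2}\sum_i\sum_{uv\in E(G_i)}x_i(u)x_i(v)$, and the right side equals $m^{-2}\sum_{u\neq v}t(u,v)$. This proves the first assertion. If $\cG$ is not greedy, then recoloring one edge increases the sum of the Rayleigh quotients of $x_1,\ldots,x_k$, so it increases $p(\cG)$.
\end{proof}

Since $\sigma B(n,k)/m=k\lambda\sigma$, our task is to bound the right side in Lemma \ref{lem:rayleigh} by $k\lambda\sigma$.

\begin{lemma}\label{lem:plane}
In a balanced plane decomposition, $\lambda_1(G_i)=B(n,k)/k$ for every $i$. If a projective plane with $k$ points exists, then $p_k(n)\geq B(n,k)-O(1/n)$.
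\end{lemma}

\begin{proof}
Consider a plane decomposition with $|V_j|=mw_j$. Take the vector that equals $a$ on $V_i$, equals $1$ on the other classes of $L_i$, and vanishes elsewhere. In the balanced case, \eqref{eq:basic} shows that it is a nonnegative eigenvector of $G_i$ with eigenvalue $m\lambda$. It is positive on the only nontrivial component, so $\lambda_1(G_i)=m\lambda$.

In general, its Rayleigh quotient is $mR_i(\bm{w})$, where
\[
R_i(\bm{w})=\frac{(aw_i+\sum_jw_j)^2-\sum_jw_j^2-\eps a^2w_i}{a^2w_i+\sum_jw_j}
\]
and $j$ runs over $L_i\setminus\{i\}$. We have $R_i(\bm{1})=\lambda$. Each point $j$ lies on $L_j$ and on $q$ other lines, so all partial derivatives of $\sum_iR_i$ at $\bm{1}$ are equal. The second derivatives are bounded near $\bm{1}$, uniformly in $n$. Choose classes whose sizes differ by at most one. Then $\sum_j(w_j-1)=0$ and $w_j-1=O(1/n)$, so $\sum_iR_i(\bm{w})=k\lambda+O(n^{-2})$.
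\end{proof}

We shall also use the identity
\begin{equation}\label{eq:square}
(xy-c)^2=(x^2-c)(y^2-c)+c(x-y)^2 .
\end{equation}

\section{Decompositions into three graphs}\label{sec3}

In this section $k=3$, so that $q=1$, $\lambda=a$, $\sigma=1+a^2$ and $a^2=(1-\eps)a+1$. At each vertex $u$, order the numbers $x_1(u)^2,x_2(u)^2,x_3(u)^2$ as $y_1(u)\geq y_2(u)\geq y_3(u)$, breaking ties arbitrarily. Let $V_i$ be the set of vertices at which color $i$ comes first, and let $U_i$ be the set at which it comes last. Put $Y_j=\int y_j$. Then $Y_1+Y_2+Y_3=3\sigma$ and $\int t(u,u)=Y_1$.

\begin{lemma}\label{lem:three-overlap}
$\iint t^2\leq3\sigma^2-\frac13(3\sigma-Y_1)^2-\frac23Y_2Y_3$.
\end{lemma}

\begin{proof}
The function $\omega(\bm{z})=\sum_iz_i-\max_iz_i$ is homogeneous, superadditive and nonnegative on $[0,\infty)^3$. Let $h=y_2-y_3$. For $u\in V_i\cap U_j$, the vector of the squares $x_l(u)^2$ equals
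\[
(y_1(u)-y_2(u))\,\bm{e}_i+h(u)(\bm{1}-\bm{e}_j)+y_3(u)\bm{1}.
\]
Expand the coordinatewise product of two such vectors and apply $\omega$. This gives
\[
\sum_lx_l(u)^2x_l(v)^2-t(u,v)^2\geq \delta_{uv}h(u)h(v)+h(u)y_3(v)+y_3(u)h(v)+2y_3(u)y_3(v),
\]
where $\delta_{uv}=1$ if $u$ and $v$ lie in the same set $U_j$, and $\delta_{uv}=0$ otherwise. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:U}
\iint\delta_{uv}h(u)h(v)=\sum_j\Big(\int_{U_j}h\Big)^2\geq\frac13(Y_2-Y_3)^2.
\end{equation}
Therefore
\[
3\sigma^2-\iint t^2\geq\frac13(Y_2-Y_3)^2+2Y_2Y_3=\frac13(Y_2+Y_3)^2+\frac23Y_2Y_3. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:three-variance}
$\iint(t-a)^2\geq\frac13(Y_1-3a)^2$. If equality holds, then $t=a$ on all pairs from different sets $V_i$, each $x_i$ is constant on $V_i$, and $\int_{V_i}(x_i^2-a)$ does not depend on $i$.
\end{lemma}

\begin{proof}
On $V_i\times V_i$ we have $t(u,v)=x_i(u)x_i(v)$. Discarding all other pairs and using \eqref{eq:square}, we obtain
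\[
\iint(t-a)^2\geq\sum_i\Big(\int_{V_i}(x_i^2-a)\Big)^2\geq\frac13(Y_1-3a)^2 .
\]
The three equality conditions correspond to the three estimates just made.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} for $k=3$]
Write $2at=t^2+a^2-(t-a)^2$. By the two lemmas and the identity $\sigma+(1-\eps)a=2a^2$,
\begin{align*}
2a\Big(\iint t-\eps Y_1\Big)
&\leq3\sigma^2+9a^2-\frac13(3\sigma-Y_1)^2-\frac13(Y_1-3a)^2-2a\eps Y_1-\frac23Y_2Y_3\\
&=6a^2\sigma-\frac23(Y_1-3a^2)^2-\frac23Y_2Y_3 .
\end{align*}
Hence $\iint t-\eps Y_1\leq3a\sigma$, and Lemma \ref{lem:rayleigh} gives $p(\cG)\leq B(n,3)$. Balanced plane decompositions attain this bound by Lemma \ref{lem:plane}.

Suppose now that $p(\cG)=B(n,3)$. If $n=3$, then $p(\cG)=3$, which forces each $G_i$ to have one edge. So let $n>3$, in which case $a>1$. We have $Y_1=3a^2$ and $Y_2Y_3=0$. Since $Y_3\leq Y_2$, it follows that $Y_3=0$ and $Y_2=3$. By Lemma \ref{lem:three-variance}, $x_i$ takes a constant value $b_i$ on $V_i$, and
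\begin{equation}\label{eq:bi}
\frac{|V_i|}{m}(b_i^2-a)=a^2-a>0 .
\end{equation}
In particular, $V_i\neq\emptyset$ and $b_i>\sqrt a$.

Let $u\in V_i$ and $v\in V_j$ with $i\neq j$. Since $t(u,v)=a$, we have $x_j(u)\leq a/b_j<\sqrt a$. As this holds for all such indices, the third color has product less than $a$ on $uv$. Thus $x_j(u)=a/b_j$ or $x_i(v)=a/b_i$. Consequently, either $x_j=a/b_j$ on all of $V_i$, or $x_i=a/b_i$ on all of $V_j$. We write $i\to j$ in the first case and $j\to i$ in the second.

Since $Y_3=0$, at most one arrow leaves each index. So the arrows form a directed triangle, and the sets $U_j$ are the sets $V_i$ in some order. If $i\to j$, then $x_j$ is supported on $V_i\cup V_j$, and equality in \eqref{eq:U} gives $\int_{V_i}x_j^2=1$. Hence $\int_{V_j}x_j^2=a^2$, and \eqref{eq:bi} yields $|V_j|=m$. Finally, $\cG$ is greedy. So the edges inside $V_j$ have color $j$, and so do the edges between $V_i$ and $V_j$ when $i\to j$. This is a balanced plane decomposition.
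\end{proof}

\section{The upper bound for many colors}\label{sec4}

In this section and the next, $k\geq10^5$. Then $q>315$ and $1\leq a<1.004$. Define
\[
\theta:=\frac{(q+1)\lambda-q}{q(2q+1)},\qquad\beta:=1-\theta,\qquad\alpha:=0.925,\qquad\alpha':=\frac{2\theta}{\alpha}.
\]
From $q\leq\lambda\leq q+1/q$ we get
\[
0.499<\theta<0.5,\qquad 1.078<\alpha'<1.082 .
\]
For $x\geq0$, let $\hat x$ be the point of $[\alpha,\alpha']$ nearest to $x$. We also put
\begin{align*}
\Phi(x)&:=2(\lambda+1)x-\lambda x^2-2\theta(q+1),&\mu&:=(\lambda+1)a-2\theta(q+1),\\
Q(x)&:=\Phi(x)+\frac{\sigma(x-1)^2(x-a)^2}{x^2},&C&:=\theta(q+1)^2-q-\eps a^2.
\end{align*}
By \eqref{eq:basic},
\begin{equation}\label{eq:Phi}
\Phi(x)=\Phi(1)+2(x-1)-\lambda(x-1)^2=\mu+\eps x^2-(\lambda+\eps)(x-a)^2 .
\end{equation}
The number $\theta$ is chosen so that
\begin{equation}\label{eq:Phi1}
\Phi(1)=\beta\Big(2+\frac{q}{q+1}\Big).
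\end{equation}
In particular, $1.49<\Phi(1)<1.503$, and $\mu\geq\Phi(1)-\eps>0$.

We first bound the contribution of a single color.

\begin{lemma}\label{lem:one-color}
If $x\colon V\to[0,\infty)$ and $\int x^2=\sigma$, then
\[
\iint\big(x(u)x(v)-\theta\big)_+\leq C+\int\frac{x^2}{\hat x^2}\,Q(\hat x).
\]
\end{lemma}

\begin{proof}
The function $z\mapsto(z-\theta)_+/z^2$ is nondecreasing on $(0,2\theta]$ and decreasing on $[2\theta,\infty)$. Since $\alpha\alpha'=2\theta$, for any numbers $y,z\geq0$ the product $\hat y\hat z$ lies between $yz$ and $2\theta$. Also $\hat y\hat z\geq\alpha^2>\theta$. Hence
\[
(yz-\theta)_+\leq\frac{y^2}{\hat y^2}\cdot\frac{z^2}{\hat z^2}\,(\hat y\hat z-\theta).
\]
Let $f=x^2/\hat x^2$, so that $\int f\hat x^2=\sigma$. Define $s_0$ and $s_1$ by
\[
\int f=q+1+s_0,\qquad\int f\hat x=q+a+s_1 .
\]
Then the left side in the lemma is at most
\begin{equation}\label{eq:expand}
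(q+a+s_1)^2-\theta(q+1+s_0)^2=C+\int f\,\Phi(\hat x)+s_1^2-\theta s_0^2,
\end{equation}
where we used \eqref{eq:basic}.

Next let
\[
e:=\int f(\hat x-1)(\hat x-a)=as_0-(1+a)s_1 .
\]
The quadratic form
\[
e^2-s_1^2+\theta s_0^2=(a^2+\theta)s_0^2-2a(1+a)s_0s_1+a(a+2)s_1^2
\]
has positive diagonal and determinant $a(\theta(a+2)-a)>0$, so it is nonnegative. By the Cauchy--Schwarz inequality,
\[
s_1^2-\theta s_0^2\leq e^2\leq\sigma\int f\,\frac{(\hat x-1)^2(\hat x-a)^2}{\hat x^2}.
\]
Substituting this into \eqref{eq:expand} completes the proof.
\end{proof}

For $x\in[\alpha,\alpha']$, define
\[
\phi(x):=\sqrt{\frac{x^2-\theta}{\beta}},\qquad\chi(x):=\Phi(1)+2\beta\log\phi(x).
\]

\begin{lemma}\label{lem:Q}
On $[\alpha,\alpha']$ we have
\[
Q(x)\leq\chi(x)-(x-1)^2\qquad\text{and}\qquad Q(x)\leq\mu+\eps x^2-(x-a)^2 .
\]
Moreover, $Q(\alpha)<-1/5$ and $Q(\alpha')<-1/5$.
\end{lemma}

\begin{proof}
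On this interval $|x-1|$ and $|x-a|$ are less than $0.082$. Since $\sigma<1.01\lambda$ and $1.01\cdot0.082^2/0.925^2<0.01$,
\[
Q(x)-\Phi(x)\leq0.01\lambda\min\{(x-1)^2,(x-a)^2\}.
\]
As $0.99\lambda>311$, \eqref{eq:Phi} gives the second inequality, and also
\begin{equation}\label{eq:Qbound}
Q(x)\leq\Phi(1)+2(x-1)-311(x-1)^2 .
\end{equation}
Now $\chi(1)=\Phi(1)$, $\chi'(1)=2$ and
\[
\chi''(x)=-\frac{2\beta(x^2+\theta)}{(x^2-\theta)^2}>-\frac{1.68}{0.355^2}>-14 .
\]
So the first inequality follows from \eqref{eq:Qbound} by Taylor's formula. Finally, \eqref{eq:Qbound} gives
\[
Q(\alpha)<1.503-0.15-311\cdot0.075^2<-\frac15,\qquad
Q(\alpha')<1.503+0.164-311\cdot0.078^2<-\frac15 . \qedhere
\]
\end{proof}

We now consider all colors together. For a vertex $u$, let
\[
S_u:=\{i:\alpha<x_i(u)<\alpha'\},\qquad d_u:=|S_u|.
\]
If $S_u\neq\emptyset$, choose $c_u\in S_u$ maximizing $x_i(u)$ over $i\in S_u$, and put $S_u^\circ:=S_u\setminus\{c_u\}$. Otherwise put $S_u^\circ:=\emptyset$. Let $r_u:=|S_u^\circ|$. Let $g_u$ be the geometric mean of the numbers $\phi(x_i(u))$ with $i\in S_u^\circ$, where $g_u=1$ if $r_u=0$. For distinct colors $i$ and $j$, define
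\[
\psi_{ij}(u):=
\begin{cases}
g_u\sqrt{(q+1)/d_u},& i,j\in S_u,\\
0,&\text{otherwise}.
\end{cases}
\]
Sums over $i\neq j$ run over ordered pairs. The next lemma accounts for the overlap between colors.

\begin{lemma}\label{lem:pair}
For all vertices $u$ and $v$, not necessarily distinct,
\[
\Delta(u,v):=\theta+\sum_i\big(x_i(u)x_i(v)-\theta\big)_+-t(u,v)-\frac{\beta}{q+1}\sum_{i\neq j}\psi_{ij}(u)\psi_{ij}(v)\geq0 .
\]
\end{lemma}

\begin{proof}
Let $z_i=x_i(u)x_i(v)$, and choose $l$ with $z_l=t(u,v)$. Then $t(u,v)\leq\theta+(z_l-\theta)_+$. Let $s=|S_u\cap S_v|$. If $s\leq1$, the last sum vanishes and we are done. Otherwise choose a set $I\subseteq(S_u\cap S_v)\setminus\{l\}$ of size $s-1$. It suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{i\in I}(z_i-\theta)\geq\beta\,\frac{s(s-1)}{\sqrt{d_ud_v}}\,g_ug_v .
\end{equation}
By \eqref{eq:square}, $z_i-\theta\geq\beta\phi(x_i(u))\phi(x_i(v))$ for $i\in I$. So by the AM--GM inequality, \eqref{eq:goal} follows from
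\begin{equation}\label{eq:GM}
\frac1{s-1}\sum_{i\in I}\log\phi(x_i(u))\geq\log g_u-\frac12\log\frac{d_u}{s}
\end{equation}
and the same inequality for $v$.

To prove \eqref{eq:GM}, write $d=d_u$. We may replace $I$ by the $s-1$ colors of $S_u$ with the smallest entries, and these can be taken in $S_u^\circ$. If $s=d$, then \eqref{eq:GM} becomes an equality. If $s<d$, then $d\geq3$. The values of $\log\phi$ on $[\alpha,\alpha']$ lie in an interval of length less than $1/3$, because
\[
\frac{\alpha'^2-\theta}{\alpha^2-\theta}<\frac{0.672}{0.355}<1.9<\exp(2/3).
\]
Hence the mean over $S_u^\circ$ exceeds the mean over $I$ by at most
\[
\frac{d-s}{3(d-1)}\leq\frac{d-s}{2d}\leq\frac12\log\frac ds . \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:vertex}
For every vertex $u$,
\[
\frac{2\beta}{q+1}\sum_{i\neq j}\psi_{ij}(u)\geq\sum_{i\in S_u^\circ}\chi(x_i(u))-\frac{\beta q^2}{q+1}+\frac{\beta(r_u-q)^2}{(r_u+1)(q+1)} .
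\]
\end{lemma}

\begin{proof}
Write $r=r_u$ and $g=g_u$. Using $z\geq1+\log z$ and then $\log z\geq1-1/z$, we find
\begin{align*}
\frac{2}{q+1}\sum_{i\neq j}\psi_{ij}(u)=2rg\sqrt{\frac{r+1}{q+1}}
&\geq2r+2r\log g+\frac{r(r-q)}{r+1}\\
&=2r+2r\log g+\frac{q(r-q)}{q+1}+\frac{(r-q)^2}{(r+1)(q+1)} .
\end{align*}
Multiply by $\beta$ and apply \eqref{eq:Phi1}.
\end{proof}

Define the \emph{ideal vector} $\tilde{\bm{x}}(u)\in\mathbb{R}^k$ to have entry $a$ at $c_u$, entry $1$ on $S_u^\circ$, and entry $0$ outside $S_u$. Let $\xi_u:=\|\bm{x}(u)-\tilde{\bm{x}}(u)\|_2$. We can now prove the upper bound, together with a remainder that will identify the extremal decompositions.

\begin{proposition}\label{prop:remainder}
Let $D:=\sigma\big(B(n,k)-p(\cG)\big)/m$. Then
\begin{equation}\label{eq:remainder}
D\geq\iint\Delta+\frac{\beta}{q+1}\sum_{i\neq j}\Big(\int\psi_{ij}-1\Big)^2+\frac{\beta}{q+1}\int\frac{(r_u-q)^2}{r_u+1}+\frac16\int\xi_u^2 .
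\end{equation}
In particular, $p(\cG)\leq B(n,k)$.
\end{proposition}

\begin{proof}
Denote the four terms on the right by $D_1,D_2,D_3,D_4$. They are nonnegative, the first by Lemma \ref{lem:pair}. Put $X=\int\sum_{i\in S_u^\circ}\chi(x_i(u))$. Integrating the definition of $\Delta$ gives
\begin{equation}\label{eq:A}
\iint t=\theta k^2+\sum_i\iint\big(x_i(u)x_i(v)-\theta\big)_+-\frac{\beta}{q+1}\sum_{i\neq j}\Big(\int\psi_{ij}\Big)^2-D_1 .
\end{equation}

Fix a vertex $u$ and write $x_i$ for $x_i(u)$. If $i\notin S_u$, then $\hat x_i\in\{\alpha,\alpha'\}$, so Lemma \ref{lem:Q} and $\alpha'^2<6/5$ give $x_i^2Q(\hat x_i)/\hat x_i^2\leq-x_i^2/6$. Apply the first inequality of that lemma to $i\in S_u^\circ$ and the second to $i=c_u$. We obtain
\[
\sum_i\frac{x_i^2}{\hat x_i^2}\,Q(\hat x_i)\leq\sum_{i\in S_u^\circ}\chi(x_i)+\mu+\eps\,t(u,u)-\frac{\xi_u^2}{6}.
\]
This also holds when $S_u=\emptyset$, because $\mu>0$. By Lemma \ref{lem:one-color},
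\begin{equation}\label{eq:B}
\sum_i\iint\big(x_i(u)x_i(v)-\theta\big)_+\leq k(C+\mu)+X+\eps\int t(u,u)-D_4 .
\end{equation}

There are $k(k-1)=kq(q+1)$ ordered pairs of distinct colors. Writing $z^2=(z-1)^2+2z-1$ and using Lemma \ref{lem:vertex}, we get
\begin{equation}\label{eq:C}
\frac{\beta}{q+1}\sum_{i\neq j}\Big(\int\psi_{ij}\Big)^2\geq D_2+D_3+X-k\beta\,\frac{q(2q+1)}{q+1}.
\end{equation}
When \eqref{eq:B} and \eqref{eq:C} are substituted into \eqref{eq:A}, the term $X$ cancels, and
\[
\iint t-\eps\int t(u,u)\leq k\Big(\theta k+C+\mu+\beta\,\frac{q(2q+1)}{q+1}\Big)-(D_1+D_2+D_3+D_4).
\]
The expression in the large parentheses equals
\[
q(2q+1)\,\frac{\theta q+1}{q+1}-q+(\lambda+1)a-\eps a^2=(q\lambda+q)-q+\lambda a^2=\lambda\sigma,
\]
by the definition of $\theta$ and \eqref{eq:basic}. The proposition now follows from Lemma \ref{lem:rayleigh}.
\end{proof}

\section{The extremal decompositions}\label{sec5}

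We keep the notation of Section \ref{sec4}. Call a vertex $u$ \emph{regular} if $r_u=q$, which is possible only when $q$ is an integer. The \emph{type} of a regular vertex is the pair $(S_u,c_u)$. The type determines the ideal vector.

For regular $u$ and $v$, let $\Delta_0(u,v)$ be the value of $\Delta(u,v)$ when $\bm{x}(u)$ and $\bm{x}(v)$ are replaced by their ideal vectors, so that $g_u$ and $g_v$ become $1$. Once the types are fixed, all our formulas are Lipschitz in the entries on bounded sets, uniformly in $n$. Hence
\begin{equation}\label{eq:lip}
g_u=1+O(\xi_u),\qquad\Delta(u,v)=\Delta_0(u,v)+O(\xi_u+\xi_v)\quad\text{when }\xi_u,\xi_v\leq1 .
\end{equation}

\begin{lemma}\label{lem:types}
Let $u$ and $v$ be regular.
\begin{enumerate}
\item[(i)] If $S_u\neq S_v$ and $|S_u\cap S_v|\neq1$, then $\Delta_0(u,v)\geq1/(2q+2)$.
\item[(ii)] If $S_u=S_v$ and $c_u\neq c_v$, then $\Delta_0(u,v)=a-1$.
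\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|S_u\cap S_v|$. If $s=0$, then $\Delta_0(u,v)=\theta$. Otherwise the products $z_i$ of the ideal entries are at least $1$ for $i\in S_u\cap S_v$, and they vanish for all other $i$. If $z_l$ is the largest of them, then
\[
\Delta_0(u,v)=\sum_{i\in(S_u\cap S_v)\setminus\{l\}}(z_i-1)+\beta\,\frac{(s-1)(q+1-s)}{q+1}.
\]
Both assertions follow, since $\beta>1/2$.
\end{proof}

Suppose that a family of $(q+1)$-element sets of colors covers every pair of colors exactly once. Since $k=q^2+q+1$, the family is the set of lines of a projective plane of order $q$. It has $k$ members, each color lies in $q+1$ of them, and any two of them share exactly one color. We shall use the dual plane, whose points are the members of the family and whose line $L_i$ consists of the members containing $i$.

\begin{proof}[Proof of Theorem \ref{thm:main} for $k\geq10^5$]
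By Proposition \ref{prop:remainder} and Lemma \ref{lem:plane}, it remains to show that $D=0$ forces a balanced plane decomposition. If $D=0$, then $\cG$ is extremal and hence greedy. By \eqref{eq:remainder}, every vertex is regular, $\bm{x}(u)=\tilde{\bm{x}}(u)$ for all $u$, $\Delta$ vanishes, and $\int\psi_{ij}=1$ for all $i\neq j$.

Thus each pair of colors lies in $S_u$ for exactly $m$ vertices $u$. By Lemma \ref{lem:types}(i), these vertices have the same set $S_u$. So the distinct sets $S_u$ form a projective plane, and they split $V$ into $k$ classes of size $m$. As $\cG$ is greedy, an edge between two classes has the unique color common to their sets. If $m=1$, this completes the proof.

If $m\geq2$, then $a>1$. By Lemma \ref{lem:types}(ii), $c_u$ is constant on each class, and greediness gives this color to all edges inside the class. Let $N_i$ be the number of classes with $c_u=i$. Then
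\begin{equation}\label{eq:Ni}
q+a^2=\int x_i^2=q+1+(a^2-1)N_i,
\end{equation}
so $N_i=1$. Hence $\cG$ is a balanced plane decomposition for the dual plane.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
Consider any sequence of extremal decompositions with $n\to\infty$ and $D\to0$. By \eqref{eq:remainder}, $q$ is an integer, and all vertices outside a set of mass $o(1)$ are regular and satisfy $\xi_u=o(1)$. Pass to a subsequence along which the mass of each type converges. Call a type \emph{heavy} if its limiting mass is positive.

We have $\iint\Delta\to0$ and $a-1\to1/\rho_k>0$. So \eqref{eq:lip} and Lemma \ref{lem:types} show that the sets of two distinct heavy types share exactly one color. The functions $\psi_{ij}$ are uniformly bounded and $\int\psi_{ij}\to1$. Hence each pair of colors lies in the set of exactly one heavy type, and that type has limiting mass $1$. The sets of the heavy types therefore form a projective plane of order $q$. The limiting form of \eqref{eq:Ni} shows that each color occurs as $c_u$ for exactly one heavy type.

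If $\limsup p_k(n)/n=\rho_k$, then a sequence as above exists, and so does a plane. Since the limit superior is at most $\rho_k$ by Theorem \ref{thm:main}, this proves (i).

For (ii), Lemma \ref{lem:plane} and Theorem \ref{thm:main} give $p_k(n)=B(n,k)-O(1/n)$. Thus every extremal decomposition has $D=O(n^{-2})$. Suppose that for infinitely many $n$ some extremal decomposition is not a plane decomposition, and pass to a subsequence of these as above. A single vertex has mass $k/n$, so \eqref{eq:remainder} shows that \emph{every} vertex $u$ satisfies
\[
(r_u-q)^2=O(1/n),\qquad\xi_u^2=O(1/n),\qquad\int\Delta(u,\cdot)=O(1/n).
\]
For large $n$, therefore, every vertex is regular. Two colors of $S_u$ lie in the set of some heavy type. By \eqref{eq:lip} and Lemma \ref{lem:types}, $u$ must have that type, since otherwise $\int\Delta(u,\cdot)$ would be bounded away from zero. So the heavy types partition $V$ into $k$ classes.

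For the ideal vectors, the largest product on a pair of vertices is attained by a unique color, with a margin bounded away from zero. This color is $c_u$ inside a class, and it is the common color of the two sets between two classes. Since $\max_u\xi_u\to0$ and $\cG$ is greedy, the edges have exactly these colors for large $n$. Thus $\cG$ is a plane decomposition, a contradiction. The same argument shows that, for all large $n$, its classes are the types.

Finally, let $W$ be a class and let $i,j$ be two colors of its set. By \eqref{eq:remainder} and the Cauchy--Schwarz inequality, $\int\psi_{ij}=1+O(1/n)$ and $\int\xi_u=O(1/n)$. By \eqref{eq:lip},
\[
\int\psi_{ij}=\int_Wg_u=\frac{|W|}{m}+O(1/n).
\]
Hence $|W|=n/k+O(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (i) follows from Theorem \ref{thm:main}, Lemma \ref{lem:plane} and the AM--GM inequality. For (ii), we have $\operatorname{Mad}(G)\leq\lambda_1(G)$ for every graph $G$, and $B(n,k)\leq qn+(n-k)/q$ by \eqref{eq:basic}. In a balanced plane decomposition, the nontrivial component of each $G_i$ has average degree $qm+(m-1)/(q+1)$, which gives the lower bound.
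\end{proof}

\end{document}
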